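\documentclass[a4paper,12pt,abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{An elementary proof of the functional delta-method for the almost sure bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functional delta-method of Beutner and Z\"ahle transfers almost sure bootstrap consistency from a sequence of estimators to its image under a uniformly quasi-Hadamard differentiable map. Its proof rests on an extended Continuous Mapping theorem, a Portmanteau theorem and Slutsky-type results, all for the open-ball $\sigma$-algebra. Here we derive the theorem directly from the definition of convergence in distribution. We bound a test function of the bootstrap error by a minimum of finitely many functions of the form $y\mapsto b+k\|y-x\|$. Such a minimum is automatically measurable, and dominated convergence is the only limit theorem we need. Two of the six original assumptions are not used.
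\end{abstract}

\section{Introduction}\label{sec:intro}

Bootstrap consistency of a plug-in estimator $H(\widehat T_n)$ is usually deduced from that of $\widehat T_n$ by the functional delta-method. For Hadamard differentiable $H$ this is treated in \cite[Section 3.9]{vdVW}. Beutner and Z\"ahle covered quasi-Hadamard differentiable maps, first for the bootstrap {\em in probability} \cite{BZ16} and then, under a uniform version of the differentiability condition, for the {\em almost sure} bootstrap \cite[Theorem 2.3]{BZ}; see also \cite{BZ18}. Their results apply to functionals such as the Average Value at Risk, which are out of reach of the classical method. The purpose of this article is to give a short and self-contained proof of Theorem 2.3 of \cite{BZ}.

To describe what is simplified, let $\widehat T_n^*$ be a bootstrap version of $\widehat T_n$ with centering $\widehat C_n$, and for a fixed sample write
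$$
 X_n=a_n(\widehat T_n^*-\widehat C_n),\qquad Y_n=a_n\big(H(\widehat T_n^*)-H(\widehat C_n)\big).
$$
One has to pass from $X_n\leadsto^\circ\xi$ to $Y_n\leadsto^\circ\dot H_\cS(\xi)$, where $\dot H_\cS$ is the derivative of $H$ and $\leadsto^\circ$ is convergence in distribution for the open-ball $\sigma$-algebra. The spaces need not be separable, so open sets, continuous functions and sums of random variables may fail to be measurable.

The proof in \cite{BZ} extends $\dot H_\cS$ to the whole space and shows that $Y_n-\dot H_\cS(X_n)$ tends to zero in probability, by applying the extended Continuous Mapping theorem \cite[Theorem C.1]{BZ16} with values in a product space. It concludes with the ordinary Continuous Mapping theorem \cite[Theorem 6.4]{Bil} and three Slutsky-type results. This can be shortened by applying the non-bootstrap delta-method \cite[Theorem 2.2]{BZ} to each fixed sample. The shortcut is the simplest route we know of through existing results, but it leaves the work to \cite[Theorem C.1]{BZ16}, whose proof in turn needs the Portmanteau theorem for the open-ball $\sigma$-algebra \cite[Theorem A.3]{BZ16}. Another traditional approach to the delta-method, see \cite{Gill}, leaves the work to an almost sure representation theorem.

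We also fix the sample, but use none of these theorems. Let $f$ be a test function. Differentiability implies that at almost every value $x$ of $\xi$ there is a slope $k$ with
$$
 f(Y_n)\le f(\dot H_\cS(x))+\varepsilon+k\|X_n-x\|\qquad\text{for all large }n.
$$
The right-hand side depends on $X_n$ only through its distance to one point, which is exactly the kind of function the open-ball $\sigma$-algebra makes measurable. We take the minimum of finitely many such bounds and integrate. No set in the target space has to be pulled back, and no closure, interior or uncountable envelope has to be formed.

The ingredients have precedents. The closest is Pollard's proof of the Continuous Mapping theorem \cite[Section IV.2]{Pol}, in which one fixed function is approximated monotonically by means of countably many measurable continuous ones. We adapt this to bounds that hold only eventually along a sequence. Restricting attention to points that can be approached along the full sequence, and filling in subsequences, are devices from the proof of \cite[Theorem 1.11.1]{vdVW}. Inequality (\ref{eq:goal}) below is of the type known for Borel measures as Fatou's lemma for weakly converging probabilities \cite{Ser,FKZ}, and Lipschitz bounds built from distance functions are familiar from Pasch--Hausdorff envelopes; see, e.g., \cite{FKR}. What we contribute is the combination of these ideas into a direct proof.

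Section \ref{sec:abstract} contains the delta-method and its proof. In Section \ref{sec:plugin} we specialize it to empirical distribution functions. The Appendix \ref{sec:app} recalls the definition of $\leadsto^\circ$ and the two textbook facts on metric spaces that we use.

\section{Abstract delta-method for the bootstrap}\label{sec:abstract}

Theorem \ref{thm:boot} below is the main result. We begin with the notion of differentiability from \cite[Definition 2.1]{BZ}. Consider vector spaces $\V$, $\widetilde\V$ with normed subspaces $(\bE,\|\cdot\|)$, $(\widetilde\bE,\|\cdot\|_{\widetilde\bE})$, and a map $H:\V_H\to\widetilde\V$ with domain $\V_H\subseteq\V$.

\begin{definition}\label{def:qhd}
Given $\bE_0\subseteq\bE$ and a set $\cS$ of sequences in $\V_H$, we call $H$ uniformly quasi-Hadamard differentiable w.r.t.\ $\cS$ tangentially to $\bE_0\langle\bE\rangle$ with trace $\widetilde\bE$ if all differences of values of $H$ lie in $\widetilde\bE$ and there is a continuous map $\dot H_\cS:\bE_0\to\widetilde\bE$, the derivative, such that
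$$
 \frac{H(\theta_n+\varepsilon_nx_n)-H(\theta_n)}{\varepsilon_n}\longrightarrow\dot H_\cS(x)\qquad\text{in }\widetilde\bE
$$
whenever $(\theta_n)\in\cS$, $0<\varepsilon_n\to0$, $x_n\to x$ in $\bE$ with $x\in\bE_0$, and $\theta_n+\varepsilon_nx_n\in\V_H$ for all $n$.
\end{definition}

The open-ball $\sigma$-algebras of $\bE$ and $\widetilde\bE$ are denoted by $\cB^\circ$ and $\widetilde\cB^\circ$. Throughout, $(a_n)$ is a sequence of positive numbers with $a_n\to\infty$, the set $\bE_0\subseteq\bE$ is separable, and $\xi$ is an $(\bE,\cB^\circ)$-valued random variable on a probability space $(\Omega_0,\cF_0,\pr_0)$ with $\xi(\Omega_0)\subseteq\bE_0$. The sample and the resampling mechanism are modeled by probability spaces $(\Omega,\cF,\pr)$ and $(\Omega',\cF',\pr')$. We write $\ex_0$ and $\ex'$ for the expectations under $\pr_0$ and $\pr'$. Finally,
$$
 \widehat T_n,\,\widehat C_n:\Omega\longrightarrow\V_H,\qquad \widehat T_n^*:\Omega\times\Omega'\longrightarrow\V_H
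$$
are arbitrary maps.

The first theorem gives the limit law of the estimation error. It will be obtained as a special case of the second, which gives the limit law of the bootstrap error.

\begin{theorem}\label{thm:plain}
Let $(\theta_n)$ be a sequence in $\V_H$, put $\cS:=\{(\theta_n)\}$, and suppose:
\begin{itemize}
 \item[(a)] $a_n(\widehat T_n-\theta_n)$ is $\bE$-valued and $(\cF,\cB^\circ)$-measurable, and $a_n(\widehat T_n-\theta_n)\leadsto^\circ\xi$.
 \item[(b)] $a_n(H(\widehat T_n)-H(\theta_n))$ is $\widetilde\bE$-valued and $(\cF,\widetilde\cB^\circ)$-measurable.
 \item[(c)] $H$ satisfies Definition \ref{def:qhd} for $\cS$ and $\bE_0$, with derivative $\dot H_\cS$.
\end{itemize}
Then $\dot H_\cS(\xi)$ is $(\cF_0,\widetilde\cB^\circ)$-measurable and $a_n(H(\widehat T_n)-H(\theta_n))\leadsto^\circ\dot H_\cS(\xi)$ in $\widetilde\bE$.
\end{theorem}

\begin{theorem}\label{thm:boot}
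Let $\cS$ be a set of sequences in $\V_H$, and suppose:
\begin{itemize}
 \item[(a)] $a_n(\widehat T_n^*-\widehat C_n)$ is $\bE$-valued and $(\cF\otimes\cF',\cB^\circ)$-measurable, and
 \begin{equation}\label{eq:hyp}
  a_n\big(\widehat T_n^*(\omega,\cdot)-\widehat C_n(\omega)\big)\leadsto^\circ\xi\qquad\text{in $\bE$, for $\pr$-a.e.\ $\omega$}.
 \end{equation}
 \item[(b)] $a_n(H(\widehat T_n^*)-H(\widehat C_n))$ is $\widetilde\bE$-valued and $(\cF\otimes\cF',\widetilde\cB^\circ)$-measurable.
 \item[(c)] $H$ satisfies Definition \ref{def:qhd} for $\cS$ and $\bE_0$, with derivative $\dot H_\cS$.
 \item[(e)] The sequence $(\widehat C_n(\omega))$ belongs to $\cS$ for $\pr$-a.e.\ $\omega$.
\end{itemize}
Then $\dot H_\cS(\xi)$ is $(\cF_0,\widetilde\cB^\circ)$-measurable and
$$
 a_n\big(H(\widehat T_n^*(\omega,\cdot))-H(\widehat C_n(\omega))\big)\leadsto^\circ\dot H_\cS(\xi)\qquad\text{in $\widetilde\bE$, for $\pr$-a.e.\ $\omega$}.
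$$
\end{theorem}

\begin{remark}\label{rem:conditions}
The conditions are labeled as in \cite[Theorem 2.3]{BZ}. That theorem has the same conclusion. It assumes in addition that $\bE_0$ is a subspace belonging to $\cB^\circ$, and that
\begin{itemize}
 \item[(d)] $\dot H_\cS$ has a $(\cB^\circ,\widetilde\cB^\circ)$-measurable extension to $\bE$ which is continuous at the points of $\bE_0$,
 \item[(f)] subtraction $\widetilde\bE\times\widetilde\bE\to\widetilde\bE$ is measurable for the open-ball $\sigma$-algebras, where the product carries the maximum norm.
\end{itemize}
So Theorem \ref{thm:boot} contains it. That (d) and (f) are superfluous can also be seen from the shortcut described in the introduction.\hfill$\Diamond$
\end{remark}

\begin{remark}
Condition (f) is a real restriction: it fails in every nonseparable Hilbert space. Indeed, under (f) the set $A:=\{(u,v):\|u-v\|_{\widetilde\bE}<1\}$ would lie in the $\sigma$-algebra generated by some countable family of balls. An uncountable orthonormal system contains two vectors $e\ne e'$ orthogonal to both components of all their centers. None of these balls distinguishes $(e,e)\in A$ from $(e,e')\notin A$, a contradiction.\hfill$\Diamond$
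\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
The preimage under $\dot H_\cS$ of an open ball is open in $\bE_0$. By the Lindel\"of property (F2) of the Appendix, it is the intersection of $\bE_0$ with a countable union of open balls. Hence $\dot H_\cS(\xi)$ is $(\cF_0,\widetilde\cB^\circ)$-measurable.

Fix an $\omega$ for which the convergence (\ref{eq:hyp}) holds and $(\widehat C_n(\omega))\in\cS$. By (a) and (b),
$$
 X_n:=a_n\big(\widehat T_n^*(\omega,\cdot)-\widehat C_n(\omega)\big),\qquad Y_n:=a_n\big(H(\widehat T_n^*(\omega,\cdot))-H(\widehat C_n(\omega))\big)
$$
are random variables on $\Omega'$. Let $f:\widetilde\bE\to[0,1]$ be continuous and $\widetilde\cB^\circ$-measurable, and set $g:=f\circ\dot H_\cS$. It suffices to prove
\begin{equation}\label{eq:goal}
 \limsup_{n\to\infty}\ex'[f(Y_n)]\le\ex_0[g(\xi)],
\end{equation}
since the same inequality for $1-f$ then gives convergence, and every test function is an affine function of such an $f$. For $x\in\bE_0$ and any sequence $(\omega_n')$ in $\Omega'$, Definition \ref{def:qhd} with $\theta_n=\widehat C_n(\omega)$, $\varepsilon_n=1/a_n$ and $x_n=X_n(\omega_n')$ yields
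\begin{equation}\label{eq:key}
 X_n(\omega_n')\to x\quad\Longrightarrow\quad f(Y_n(\omega_n'))\to g(x),
\end{equation}
because $\theta_n+\varepsilon_nx_n=\widehat T_n^*(\omega,\omega_n')\in\V_H$.

\smallskip
{\em Step 1 (the support).} Let $\bK$ be the set of all $x\in\bE_0$ with $\pr_0[\|\xi-x\|<r]>0$ for every $r>0$. By (F2), countably many balls of probability zero cover $\bE_0\setminus\bK$, so $\xi\in\bK$ almost surely. For $x\in\bK$ and $r>0$, the test function $y\mapsto(r-\|y-x\|)^+$ has positive expectation at $\xi$, hence also at $X_n$ for all large $n$. Thus $\inf_{\omega'\in\Omega'}\|X_n(\omega')-x\|\to0$, and we can choose a sequence $(\omega_n')$ with $X_n(\omega_n')\to x$.

\smallskip
{\em Step 2 (a bound at each point).} Fix $\varepsilon>0$. We claim that for every $x\in\bK$ there is $k=k(x)\in\N$ with
\begin{equation}\label{eq:cone}
 f(Y_n)\le g(x)+\varepsilon+k\|X_n-x\|\qquad\text{on $\Omega'$, for all $n\ge k$}.
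\end{equation}
Otherwise, starting from $n_0:=0$ and using the failure of (\ref{eq:cone}) for $k=n_{j-1}+1\ge j$, we find $n_1<n_2<\cdots$ and $\eta_j\in\Omega'$ with
$$
 f(Y_{n_j}(\eta_j))>g(x)+\varepsilon+j\,\|X_{n_j}(\eta_j)-x\|.
$$
As $0\le f\le1$, this forces $\|X_{n_j}(\eta_j)-x\|<1/j$. In the sequence from Step 1 replace $\omega'_{n_j}$ by $\eta_j$ for every $j$. Then still $X_n(\omega_n')\to x$, while $f(Y_n(\omega_n'))>g(x)+\varepsilon$ infinitely often. This contradicts (\ref{eq:key}).

\smallskip
{\em Step 3 (integration).} For $x\in\bK$ and $y\in\bE$ put $c_x(y):=g(x)+\varepsilon+k(x)\|y-x\|$. Since $g$ is continuous, the set $\{y\in\bK:c_x(y)<g(y)+2\varepsilon\}$ is open in $\bK$, and it contains $x$. By (F2) there are $z_1,z_2,\ldots\in\bK$ whose sets cover $\bK$. The functions
$$
 \psi_m:=\min\{1,c_{z_1},\ldots,c_{z_m}\}
$$
are test functions by (F1), and they decrease to a limit that is at most $g+2\varepsilon$ on $\bK$. For fixed $m$, (\ref{eq:cone}) gives $f(Y_n)\le\psi_m(X_n)$ for all large $n$. Therefore
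$$
 \limsup_{n\to\infty}\ex'[f(Y_n)]\le\inf_{m}\lim_{n\to\infty}\ex'[\psi_m(X_n)]=\inf_m\ex_0[\psi_m(\xi)]\le\ex_0[g(\xi)]+2\varepsilon,
$$
the last step by dominated convergence. Letting $\varepsilon\downarrow0$ proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plain}]
Apply Theorem \ref{thm:boot} with a one-point sample space, letting $(\Omega,\cF,\pr)$, $\widehat T_n$ and $\theta_n$ take the places of $(\Omega',\cF',\pr')$, $\widehat T_n^*$ and $\widehat C_n$.
\end{proof}

\begin{remark}
Step 1 is needed because Definition \ref{def:qhd} concerns full sequences only. For example, take $\bE_0=\bE=\widetilde\bE=\R$ and $H(\theta)=\theta$ on $\V_H=[0,\infty)$, and let $\cS$ consist of the single sequence $1,0,1,0,\ldots$. No negative $x$ is the limit of an admissible sequence $(x_n)$, so $x\mapsto x^+$ is a derivative. Yet along odd $n$ the difference quotients in direction $-1$ eventually equal $-1$. Step 1 shows that such directions do not occur in the support of $\xi$.\hfill$\Diamond$
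\end{remark}

\section{Application to plug-in estimators of statistical functionals}\label{sec:plugin}

We now turn to the setting of \cite[Section 3]{BZ}. Here $\V$ is the space $\bD$ of bounded c\`adl\`ag functions on $\R$. Given a continuous weight $\phi:\R\to[1,\infty)$, non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$, the space $\bE=\bD_\phi$ consists of those $v\in\bD$ that vanish at $\pm\infty$ and have finite norm $\|v\phi\|_\infty$. Let $\bE_0=\bC_\phi$ be a separable subset of $\bD_\phi$, and $B$ be a $(\bD_\phi,\cB^\circ)$-valued random variable with values in $\bC_\phi$. The domain of $H$ is a set of distribution functions of finite measures. We assume that it contains a given $F$ and all values of the empirical distribution function $\widehat F_n$, of its bootstrap version $\widehat F_n^*$, and of the centering $\widehat C_n$.

\begin{corollary}\label{cor:plugin}
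Let $\cS$ contain the constant sequence $(F)$ and, for $\pr$-a.e.\ $\omega$, the sequence $(\widehat C_n(\omega))$. Let $H$ satisfy Definition \ref{def:qhd} for $\cS$ and $\bC_\phi$. Suppose that conditions (a) and (b) of Theorems \ref{thm:plain} and \ref{thm:boot} hold with $\widehat T_n=\widehat F_n$, $\widehat T_n^*=\widehat F_n^*$, $\theta_n=F$ and $\xi=B$. Then, in $\widetilde\bE$,
$$
 a_n\big(H(\widehat F_n)-H(F)\big)\leadsto^\circ\dot H_\cS(B)
$$
and
$$
 a_n\big(H(\widehat F_n^*(\omega,\cdot))-H(\widehat C_n(\omega))\big)\leadsto^\circ\dot H_\cS(B)\qquad\text{for $\pr$-a.e.\ $\omega$}.
$$
\end{corollary}

\begin{proof}
The map $\dot H_\cS$ is also a derivative w.r.t.\ the subset $\{(F)\}$ of $\cS$. So Theorem \ref{thm:plain} gives the first assertion, and Theorem \ref{thm:boot} gives the second.
\end{proof}

In contrast to \cite[Corollary 3.2]{BZ}, conditions (d) and (f) need not be checked. This is convenient when $\widetilde\bE$ is not separable, as for the compound distribution functional of \cite[Section 4.2]{BZ}.

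\appendix

\section{Convergence in distribution$^\circ$}\label{sec:app}

The open-ball $\sigma$-algebra $\cB^\circ$ of a metric space $(\bE,d)$ is the smallest $\sigma$-algebra containing all open balls. By a {\em test function} we mean a bounded, continuous and $\cB^\circ$-measurable function $\bE\to\R$. For $(\bE,\cB^\circ)$-valued random variables, possibly on different probability spaces, $X_n\leadsto^\circ X$ means that $\ex[\psi(X_n)]\to\ex[\psi(X)]$ for every test function $\psi$; see \cite[Section 6]{Bil}. Apart from this definition and basic measure theory, we used only the following two facts.
\begin{itemize}
 \item[(F1)] For each $x\in\bE$ the continuous function $d(\cdot,x)$ is $\cB^\circ$-measurable, because the sets $\{d(\cdot,x)<r\}$, $r>0$, are open balls. Hence every bounded continuous function of finitely many such distances is a test function.
 \item[(F2)] {\em Lindel\"of property.} If a subset of a separable metric space is covered by a family of relatively open sets, then it is covered by countably many of them. To see this, take a countable base of the subset, and for each base set contained in some member of the family select one such member.
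\end{itemize}

\end{document}
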